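\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}

\title{Optimal Spanners in Planar Domains\\ at Stretch $2$ and $2+\eps$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many edges a spanner needs for $n$ points in a polygonal domain, a polyhedral terrain, or a planar metric, when Steiner points are forbidden. Bhore et al.\ (SODA 2025) proved a lower bound of $\Omega(n\log n)$ for stretch $2$, and an upper bound of $n\cdot\mathrm{poly}(1/\eps)$ for stretch $2+\eps$. We show that stretch exactly $2$ can be attained with $O(n\log n)$ edges, matching their lower bound. For stretch $2+\eps$ we construct a spanner with $O(n\eps^{-1}\log\eps^{-1})$ edges, and we prove that this dependence on $\eps$ is optimal, even for trees. As functions of both $n$ and $\eps$, our bounds match except when $1/\log n<\eps<(\log\log n)^2/\log n$, where they differ by a factor of $O(\sqrt{\log\log n})$.
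\end{abstract}

\section{Introduction}

Let $K$ be a set of $n$ points, called \emph{terminals}, in a space with metric $d$. Consider a graph $H$ with vertex set $K$ in which an edge $xy$ has length $d(x,y)$. It is a \emph{$t$-spanner} if $d_H(x,y)\le t\cdot d(x,y)$ for all $x,y\in K$, and $t$ is its \emph{stretch}. In the Euclidean plane, linearly many edges give any fixed stretch above $1$.

\paragraph{Planar Domains.}
Obstacles and elevation change the picture. For geodesic distances in a polygonal domain or on a polyhedral terrain, a stretch below $2$ can force $\Omega(n^2)$ edges~\cite{AAHA15}. Abam, de Berg, and Seraji~\cite{ABS19} obtained stretch $2+\eps$ with $O_\eps(n\log n)$ edges. Bhore, Keszegh, Kupavskii, Le, Louvet, P\'alv\"olgyi, and T\'oth~\cite{BKK25} removed the factor $\log n$. Their theorem states $\tilde O(n/\eps^6)$ edges, and their proof gives $O(n\eps^{-5}\log^2\eps^{-1})$. They also showed that stretch $2$ requires $\Omega(n\log n)$ edges.

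To our knowledge these are the best previous bounds. In particular, we know of no earlier subquadratic upper bound for stretch exactly $2$.

\begin{question}
Is there a sparse spanner of stretch exactly $2$? How fast must the size of a $(2+\eps)$-spanner grow as $\eps\to0$?
\end{question}

We answer both parts up to constant factors.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $\eps\in(0,\frac12]$. The following hold for polygonal domains, polyhedral terrains, and planar metrics.
\begin{enumerate}
\item Every set of $n$ points has a $2$-spanner with at most $6n\ln n$ edges.
\item Every set of $n$ points has a $(2+\eps)$-spanner with $O(n\eps^{-1}\log\eps^{-1})$ edges.
\item There is a set of $n$ points, forming an ultrametric, on which every $(2+\eps)$-spanner has
\[
\Omega\Big(n\cdot\min\big\{\log n,\ \sqrt{\eps^{-1}\log n},\ \eps^{-1}\log\eps^{-1}\big\}\Big)
\]
edges.
\end{enumerate}
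\end{theorem}

The worst-case size is therefore $\Theta(n\log n)$ for $0\le\eps\le1/\log n$. It is $\Theta(n\eps^{-1}\log\eps^{-1})$ whenever $\log n\ge\eps^{-1}\log^2\eps^{-1}$, which covers every $\eps\ge(\log\log n)^2/\log n$. We do not determine the exact order in the window between these ranges. There the ratio of our upper and lower bounds is $O(\sqrt{\log\eps^{-1}})=O(\sqrt{\log\log n})$. The constant hidden in item~2 is absolute but very large.

\subsection{Key Techniques}

\paragraph{Stretch $2$.}
Let $m$ be the midpoint of a shortest path between terminals $x$ and $y$. Any terminal $z$ within distance $d(x,y)/2$ of $m$ gives a route $x,z,y$ of stretch at most $2$. We take the first such $z$ in a random order. Every edge used is then a Delaunay edge of a random sample, and planarity bounds their number.

\paragraph{Stretch $2+\eps$.}
The construction in~\cite{BKK25} composes two tree covers, and their sizes multiply. We work directly in the planar graph, one distance scale at a time. The terminals are kept in groups, and every pair that still lacks a good route lies in a group whose center is close to the pair's midpoint. Each round halves the error in the position of the centers.

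Refining the groups enlarges their total size by a constant factor. Left alone, these factors would compound to a large power of $1/\eps$. We prevent this by exploiting slack. Suppose that a member $z$ of the group is noticeably closer to $x$ than $y$ is. Then the route $x,z,y$ has stretch at most $2$ even though the center is imprecise. After such routes are added, a terminal has to stay in a group only if many mutually distant terminals precede it there. Planarity limits how often this happens, and the limit does not depend on the earlier rounds.

\subsection{Further Related Work}

Our counting arguments use the sampling technique of Clarkson and Shor~\cite{CS89}. The closest analogue of item~1 that we know is the $2$-hop spanner of size $O(n\log n)$ for intersection graphs of pseudodisks, obtained from shallow cuttings by Chan and Huang~\cite{CH23}. Lemma~\ref{lem:order} is in the spirit of Pinchasi's theorem that a family of pseudodisks has a ``small'' member~\cite{Pin14}. Low-diameter partitions were combined with weak coloring orders by Bourneuf and Pilipczuk~\cite{BP25}.

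For ultrametrics, Bhore, Filtser, Khodabandeh, and T\'oth~\cite{BFKT22} gave $(2+\eps)$-spanners with $O(n\eps^{-1}\log\eps^{-1})$ edges. Item~2 extends this bound to all planar metrics, and item~3 shows that it is optimal. Item~3 also implies that a non-Steiner tree cover of a tree with stretch $2+\eps$ can require $\Omega(\eps^{-1}\log\eps^{-1})$ trees. The upper bound in~\cite{BKK25} is $O(\eps^{-2}\log\eps^{-1})$.

\section{Stretch $2$}\label{sec:two}

In Sections~\ref{sec:two} and~\ref{sec:eps}, $G$ is a connected plane graph with positive edge lengths, $d$ is its shortest-path metric, and $K\subseteq V(G)$ is a set of $n$ terminals. Edges are regarded as intervals, so a \emph{point} may lie inside an edge. We write $B(q,t)$ for the closed ball of radius $t$ about $q$.

A graph $H$ on $K$ \emph{serves} a pair $x,y$ \emph{with error $t$} if some terminal $z$ is equal or adjacent in $H$ to each of $x$ and $y$, and
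\[
d(x,z)+d(z,y)\le 2d(x,y)+t.
\]
When no error is mentioned, $t=0$.

A family of \emph{sites} is a family of disjoint vertex sets, each inducing a connected subgraph of $G$. Every point \emph{ranks} the sites by their distance from it, with ties broken by one fixed order.

\begin{lemma}\label{lem:sites}
Consider a family of $N$ sites.
\begin{enumerate}
\item At most $3N$ pairs of sites are the top two at some point.
\item For $k\ge2$, at most $9kN$ pairs of sites appear together among the top $k+1$ at some point.
\end{enumerate}
\end{lemma}
\begin{proof}
If $q$ ranks $S$ ahead of another site, then so does every point on a shortest path from $q$ to $S$. Hence the \emph{cell} of $S$, consisting of the points that rank $S$ first, is connected.

Suppose that $S$ is first and $S'$ is second at $q$. A shortest path from $q$ to $S'$ starts in the cell of $S$, ends in the cell of $S'$, and enters no other cell. So the two cells are adjacent. The adjacency graph of the cells is a minor of a subdivision of $G$, and thus has at most $3N$ edges.

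For item~2, keep each site independently with probability $p=1/k$. A pair that is among the top $k+1$ at $q$ becomes the top two at $q$ with probability at least $p^2(1-p)^{k-1}\ge p^2/e$. By item~1, the number of such pairs is at most $3pN\cdot e/p^2\le9kN$.
\end{proof}

\begin{theorem}\label{thm:two}
There is a graph on $K$ with at most $6n\ln n$ edges that serves every pair.
\end{theorem}
\begin{proof}
Order $K$ uniformly at random. For each pair $x,y$, fix the midpoint $m$ of a shortest path between them. Let $z$ be the first terminal in the ball $B(m,d(x,y)/2)$, which contains $x$ and $y$. Add the edges $xz$ and $yz$, omitting loops. Both have length at most $d(x,y)$, so the pair is served.

Suppose that an edge joins the terminals $z$ and $x$ in positions $i<j$. Let $S$ consist of $x$ and the first $i$ terminals. Some ball contains $x$ and $z$ and no other member of $S$. Taking the members of $S$ as sites, $x$ and $z$ are the top two at the center of this ball.

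Conditioned on the set $S$, the terminals in positions $i$ and $j$ form a uniformly random pair from $S$. By Lemma~\ref{lem:sites}, they are joined with probability at most $3(i+1)/\binom{i+1}{2}=6/i$. The expected number of edges is therefore at most $\sum_{i<n}6(n-i)/i\le6n\ln n$.
\end{proof}

This proof uses only that the minors of subdivisions of $G$ are sparse. It therefore gives $2$-spanners with $O(n\log n)$ edges for terminals in any graph that excludes a fixed clique minor.

\section{Stretch $2+\eps$}\label{sec:eps}

\begin{theorem}\label{thm:eps}
For $\eps\in(0,\frac12]$, the set $K$ has a $(2+\eps)$-spanner with $O(n\eps^{-1}\log\eps^{-1})$ edges.
\end{theorem}

Section~\ref{ssec:nets} reduces the theorem to a single distance scale. Section~\ref{ssec:clusters} prepares the tools. The two steps of a round are in Sections~\ref{ssec:reset} and~\ref{ssec:refine}, and Section~\ref{ssec:finish} combines them.

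\subsection{Reduction to a Single Scale}\label{ssec:nets}

\begin{lemma}\label{lem:scale}
For $\Delta>0$ and $\eps\in(0,1)$, there is a graph on $K$ with $O(n/\eps)$ edges that serves, with error $\eps\Delta$, every pair $x,y$ satisfying $\Delta\le d(x,y)\le8\Delta$.
\end{lemma}

The reduction is the usual argument with a hierarchy of nets, as in the Steiner construction of~\cite{BKK25}.

\begin{proof}[Proof of Theorem~\ref{thm:eps} from Lemma~\ref{lem:scale}]
We obtain stretch $2+21\eps$ for $\eps\le1/21$, and the theorem follows by rescaling $\eps$. Assume that the smallest distance between terminals is $1$. Put $N_0=K$, and let $N_i$ be a maximal subset of $N_{i-1}$ with pairwise distances at least $\eps2^i$. Every terminal is within $2\eps2^i$ of $N_i$.

Let $A_i$ consist of the points of $N_i$ that are within $2^{i+2}$ of another point of $N_i$. Apply Lemma~\ref{lem:scale} to $A_i$ with $\Delta=2^{i-1}$, and let $H$ be the union of the resulting graphs.

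\emph{Stretch.} We use induction on $D=d(x,y)$. Choose $i$ with $2^i\le D<2^{i+1}$, and points $x',y'\in N_i$ within $2\eps D$ of $x,y$, respectively. Then $2^{i-1}\le d(x',y')\le2^{i+2}$, so $x',y'\in A_i$ and this pair is served with error $\eps D$. By induction, the pairs $x,x'$ and $y,y'$ have stretch at most $3$. Hence
\[
d_H(x,y)\le12\eps D+2(D+4\eps D)+\eps D=(2+21\eps)D.
\]

\emph{Size.} Let $j=\lceil\log_2\eps^{-1}\rceil+4$. Points of $N_{i+j}$ are more than $2^{i+3}$ apart. For each point of $A_i\cap N_{i+j}$, pick another point of $N_i$ within $2^{i+2}$ of it. The points picked are distinct and lie outside $N_{i+j}$. Thus $|A_i|\le2|N_i\setminus N_{i+j}|$, and $\sum_i|A_i|\le2jn$.
\end{proof}

\subsection{Clusters and Regions}\label{ssec:clusters}

We use two published results. Given a partition of $V(G)$ into connected \emph{clusters}, the \emph{cluster graph} is the planar graph obtained by contracting them. The first result is a special case of the shortcut partition theorem.

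\begin{theorem}[Chang et al.~\cite{CCL24}]\label{thm:shortcut}
For every $t>0$, the vertices of an edge-weighted planar graph can be partitioned into connected clusters of diameter at most $t$ with the following property. If $d(u,v)\le t$, then the clusters of $u$ and $v$ are joined in the cluster graph by a path of $O(1)$ clusters, each of which meets a shortest $u$--$v$ path.
\end{theorem}

Suppose that all edges of $G$ have length at most $\delta/4$. We call the partition for $t=\delta/2$ a \emph{$\delta$-clustering}. A path $Q$ of length $\ell$ between two vertices can be cut into at most $1+4\ell/\delta$ pieces of length at most $\delta/2$. Applying the theorem to each piece gives a \emph{shadow} of $Q$. This is a walk in the cluster graph such that:
\begin{itemize}
\item it starts and ends at the clusters containing the ends of $Q$;
\item it has at most $h(1+\ell/\delta)$ clusters, where $h$ is an absolute integer constant;
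\item every vertex of these clusters is within $\delta$ of a vertex of $Q$.
\end{itemize}

The second result bounds weak coloring numbers. In a graph with linearly ordered vertices, let $W_t(v)$ be the set of vertices $w$ for which some $v$--$w$ path with at most $t$ edges has $w$ as its earliest vertex.

\begin{theorem}[van den Heuvel et al.~\cite{HOQ17}]\label{thm:wcol}
For every $t$, every planar graph has a vertex order in which $|W_t(v)|\le\binom{t+2}{2}(2t+1)$ for all $v$.
\end{theorem}

Note that the earliest vertex of a $v$--$v'$ walk with at most $t$ edges lies in $W_t(v)\cap W_t(v')$.

\begin{lemma}\label{lem:regions}
There is an absolute constant $\beta$ such that every $\delta$-clustering has $O(1)$ families of \emph{regions} with the following properties. Each region is a connected union of clusters and has diameter at most $\beta\delta$. The regions of one family are disjoint. For every vertex $o$, some region contains all vertices of $B(o,14\delta)$.
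\end{lemma}
\begin{proof}
Put $t=15h$, and order the cluster graph by Theorem~\ref{thm:wcol} with radius $4t$. For a cluster $w$, let $M_w$ be the union of the clusters $v$ with $w\in W_{2t}(v)$. All clusters on a path witnessing $w\in W_{2t}(v)$ belong to $M_w$. So $M_w$ is connected and has diameter $O(\delta)$.

If $M_w$ meets $M_{w'}$ and $w$ precedes $w'$, then $w\in W_{4t}(w')$. Greedy coloring therefore splits the regions into $O(1)$ families of disjoint regions.

By the existence of shadows, each vertex of $B(o,14\delta)$ lies in a cluster at most $t$ hops from the cluster of $o$. If $w$ is the earliest cluster within $t$ hops of the cluster of $o$, then $M_w$ contains all these clusters.
\end{proof}

Given a radius $\rho$, a terminal $x$ \emph{touches} a region $M$ if $d(x,M)\le\rho$. The next lemma is what stops the growth of the groups.

\begin{lemma}\label{lem:order}
There are absolute constants $k$ and $L$ with the following property. For each family $\cM$ from Lemma~\ref{lem:regions} and each $\rho\ge\beta\delta$, the terminals can be ordered so that, for every terminal $x$, at most $k$ regions of $\cM$ are touched both by $x$ and by $L$ earlier terminals whose pairwise distances exceed $2\rho+2\delta$.
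\end{lemma}
\begin{proof}
Put $t=\lceil3h(\beta+2)\rceil$, $k=4t+3$, and $L=2^{18k+1}+1$. Given a nonempty set $K'\subseteq K$, call a region of $\cM$ \emph{rich} if it is touched by $L$ terminals of $K'$ whose pairwise distances exceed $2\rho+2\delta$. We call these terminals its \emph{witnesses}. It suffices to find a terminal of $K'$ that touches at most $k$ rich regions: we place it last and recurse on the others. Suppose that every terminal of $K'$ touches at least $k+1$ rich regions.

\paragraph{Step 1: three witnesses touch the same $k$ regions.}
Take the rich regions as sites. Call two sites \emph{partners} if they appear together among the top $k+1$ at some point. By Lemma~\ref{lem:sites}, some site $M$ has at most $18k$ partners. We claim that every witness $x$ of $M$ touches at least $k$ of them. It is enough to find a point whose top $k+1$ sites include $M$ and are all touched by $x$.

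Move a point $q$ along a shortest path from $M$ to $x$. Let $\cA(q)$ be the set of sites within distance $d(q,M)$ of $q$. By the triangle inequality, $x$ touches all of them. If $|\cA(x)|\le k+1$, then the point $x$ is as required.

Otherwise, let $q^*$ be the first point with $|\cA(q^*)|\ge k+1$. It is not the starting point, where $\cA=\{M\}$. At a point $q$ slightly before $q^*$ we have $|\cA(q)|\le k$, so $M$ is among the top $k$. By continuity, $q$ ranks the sites of $\cA(q^*)$ ahead of all others. So $q$ is as required, and the claim follows.

The partners of $M$ have at most $2^{18k}$ subsets. Hence three witnesses $x_1,x_2,x_3$ touch the same $k$ regions, which we call \emph{shared}.

\paragraph{Step 2: a $K_{3,3}$ minor.}
Every shared region $R$ satisfies $d(x_i,R)>\rho-\beta\delta$, since otherwise $x_i$ would be within $2\rho$ of the other two witnesses. Take a shortest path from $x_i$ to $R$, and let $v$ be its last vertex with $d(x_i,v)\le\rho-\beta\delta$. Keep the part up to $v$, which avoids all shared regions. Replace the rest by the clusters of its shadow, of which there are at most $h(\beta+2)$.

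The result is a connected \emph{route} from $x_i$ to $R$ that meets at most $h(\beta+2)$ shared regions. Its vertices lie in $B(x_i,\rho+\delta)$, so the routes of different witnesses are disjoint.

Draw an arc from $R$ to another shared region $R'$ if one of the three routes to $R$ meets $R'$. Out-degrees are at most $t$, so the underlying graph is $(2t+1)$-colorable. As $k>2(2t+1)$, there are three shared regions $R_1,R_2,R_3$ with no arc among them.

Inside the route from $x_i$ to $R_j$, choose a path from $x_i$ that stops at its first vertex in $R_j$. It avoids the other two regions. For each $i$, take the union of its three paths without their last vertices. These three sets and $R_1,R_2,R_3$ are the branch sets of a $K_{3,3}$ minor of $G$, a contradiction.
\end{proof}

\subsection{From Groups to Shells}\label{ssec:reset}

Fix $\Delta$, and call a pair \emph{relevant} if its distance lies in $[\Delta,8\Delta]$. We use two kinds of objects.
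\begin{itemize}
\item A \emph{group} $(o,X)$ consists of a vertex $o$ and a set $X\subseteq K$. It \emph{$\delta$-catches} a pair $x,y\in X$ if $o$ is within $\delta$ of a shortest $x$--$y$ path.
\item A \emph{$\sigma$-shell of radius $r$} is a group with $r-\sigma\le d(o,z)\le r$ for all $z\in X$. It \emph{holds} a pair $x,y\in X$ if $o$ is within $\sigma$ of the midpoint of a shortest $x$--$y$ path.
\end{itemize}
The \emph{size} of a collection of groups is $\sum|X|$. A pair held by a $\sigma$-shell of radius $r$ satisfies
\begin{equation}\label{eq:held}
r-2\sigma\le d(x,y)/2\le r+\sigma.
\end{equation}

Put $\gamma=2\beta+5$. In the next lemma, the size of the output does not depend on the size of the input.

\begin{lemma}\label{lem:reset}
Let $\delta\le\Delta/(100\gamma)$, and let all edges of $G$ have length at most $\delta/4$. Given a collection of groups of size $S$, there are a graph on $K$ with $O(S)$ edges and a collection of $\gamma\delta$-shells of size $O(n\Delta/\delta)$ such that every relevant pair that is $\delta$-caught by a given group is served by the graph or held by a shell.
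\end{lemma}
\begin{proof}
Consider a group $(o,X)$. Let $z_0\in X$ be closest to $o$, and put $\eta=d(o,z_0)$. Join $z_0$ to all of $X$.

Let $x,y$ be a relevant pair caught by this group, and put $D=d(x,y)$. Then $d(x,o)+d(o,y)\le D+2\delta$. The route through $z_0$ has length at most $D+2\delta+2\eta$, so the pair is served if $\eta\le D/2-\delta$. We discard the group if this holds for all relevant pairs that it catches.

For each remaining pair we have $D/2-\delta<\eta\le D/2+\delta$, and therefore
\[
D/2-\delta<d(x,o),\,d(y,o)<D/2+3\delta<\eta+4\delta.
\]
Some point of a shortest $x$--$y$ path is within $\delta$ of $o$. That point is more than $D/2-2\delta$ from both ends, so $o$ is within $3\delta$ of the midpoint.

Let $r$ be the multiple of $\delta$ in $[\eta+4\delta,\eta+5\delta)$, and let $X'=X\cap B(o,r)$. Then $x,y\in X'$, and
\begin{equation}\label{eq:r}
\Delta/2\le r\le5\Delta,\qquad 2D>4r-24\delta.
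\end{equation}

Choose a region $M$ containing the vertices of $B(o,14\delta)$, and let $\cM$ be its family. Put $\rho=r-13\delta\ge\beta\delta$. Every $z\in X'$ touches $M$, because a shortest path from $z$ to $o$ has a vertex whose distance from $o$ lies in $[13\delta,14\delta]$.

Scan $X'$ in the order that Lemma~\ref{lem:order} provides for $\cM$ and $\rho$; we fix one order for each such pair. Select a terminal if its distance from each terminal selected so far exceeds $2\rho+2\delta=2r-24\delta$. Stop after $L$ selections, and join every selected terminal to all of $X'$. In total we have added at most $(L+1)|X|$ edges for this group.

Call a member of $X'$ \emph{covered} if it is within $2r-24\delta$ of a selected terminal $z$. If $x$ or $y$ is covered, then the route through $z$ has length at most $(2r-24\delta)+2r<2D$, and the pair is served.

For each $M$ and $r$, let $X_{M,r}$ be the union of the sets of uncovered terminals over all groups that chose $M$ and $r$. Fix a vertex $o_M\in M$. It is within $\beta\delta$ of the center of each such group. Hence $(o_M,X_{M,r})$ is a $\gamma\delta$-shell of radius $r+\beta\delta$, and it holds all pairs that these groups left unserved.

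An uncovered terminal is preceded by $L$ selected terminals, and all of them touch $M$. By Lemma~\ref{lem:order}, for each family and each $r$, a terminal belongs to at most $k$ sets $X_{M,r}$. There are $O(1)$ families and, by~\eqref{eq:r}, $O(\Delta/\delta)$ values of $r$.
\end{proof}

\subsection{From Shells to Groups}\label{ssec:refine}

\begin{lemma}\label{lem:refine}
Let $(o,X)$ be a $\sigma$-shell of radius $r>14\sigma$. Put $\delta=\sigma/(2\gamma)$, and let all edges of $G$ have length at most $\delta/4$. There are a graph on $K$ with $O(|X|)$ edges and a collection of groups of size $O(|X|)$ such that every pair held by the shell is served by the graph or $\delta$-caught by a group.
\end{lemma}

The proof occupies this subsection. We keep a small neighborhood of $o$ and replace the rest of $G$ by a planar gadget. In the new graph, every held pair is joined by a walk of constant length, so Theorem~\ref{thm:wcol} applies.

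\paragraph{The Core and the Tails.}
Write $\varphi(q)=d(o,q)$, and fix a $\delta$-clustering. The \emph{core} $\Omega$ is the union of the clusters that contain a vertex with $\varphi\le12\sigma$. It induces a connected subgraph. Its vertices have $\varphi\le13\sigma$, and all other vertices have $\varphi>12\sigma$. In particular, $X\cap\Omega=\emptyset$.

A \emph{ray} of $x\in X$ is a shortest path from $x$ to a point $m$ with $\varphi(m)\le\sigma$. A \emph{tail} of $x$ is a connected subgraph of $G-\Omega$ whose vertices are all within $\sigma$ of a single ray of $x$.

Two members of $X$ are \emph{near} if their distance is at most $2r-10\sigma$. If $x,y$ is a held pair and $z\in X$ is near $x$ or $y$, then~\eqref{eq:held} gives
\begin{equation}\label{eq:near}
d(x,z)+d(z,y)\le4r-10\sigma\le2d(x,y).
\end{equation}

\begin{claim}\label{clm:near}
Suppose that a tail of $x$ and a tail of $z$ both meet a tail $T$, which may belong to any member of $X$. Then $x$ and $z$ are near. In particular, this holds if tails of $x$ and $z$ meet each other.
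\end{claim}
\begin{proof}
Let $q$ be a vertex of a tail of $x$. Let $q'$ be a point within $\sigma$ of $q$ on the corresponding ray, and let $m$ be the end of that ray. Then $|d(q',m)-\varphi(q)|\le2\sigma$ and $d(x,m)\le r+\sigma$. Hence
\[
d(x,q)\le\sigma+d(x,m)-d(q',m)\le r-\varphi(q)+4\sigma.
\]
The same estimate for $d(q',m)$ shows that two vertices $q_1,q_2$ of one tail satisfy
\[
d(q_1,q_2)\le|\varphi(q_1)-\varphi(q_2)|+6\sigma.
\]
Take $q_1,q_2\in T$ on the tails of $x$ and $z$, respectively. Adding the three bounds gives
\[
d(x,z)\le2r-2\min\{\varphi(q_1),\varphi(q_2)\}+14\sigma<2r-10\sigma.\qedhere
\]
\end{proof}

\paragraph{Gates and Chords.}
A \emph{gate} is an edge with exactly one end in $\Omega$. A subgraph of $G-\Omega$ \emph{reaches} a gate if it contains the other end. A \emph{chord} between gates $a$ and $b$, possibly equal, consists of two intersecting tails of the same terminal, one reaching $a$ and one reaching $b$. The two tails may coincide. That terminal \emph{owns} the chord. From now on we ignore gates that are not the end of any chord.

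Regard $G$ as drawn on the sphere. Since $G[\Omega]$ is connected, each of its faces is an open disk, and the gates in a face are cyclically ordered along its boundary. Both gates of a chord lie in the same face. By the Jordan curve theorem, two connected subgraphs of $G-\Omega$ share a vertex if they reach interlacing pairs of gates.

\begin{claim}\label{clm:gadget}
In each face of $G[\Omega]$ there is a graph $\Gamma$ with the following properties.
\begin{enumerate}
\item Each gate $g$ of the face is assigned a vertex $J(g)$ of $\Gamma$. One can draw $\Gamma$ in the face without crossings, together with an edge from $J(g)$ to the end of $g$ in $\Omega$ for every $g$.
\item Each vertex of $\Gamma$ has a \emph{list} of at most three members of $X$.
\item If $x$ owns a chord between $a$ and $b$, then $\Gamma$ has a walk from $J(a)$ to $J(b)$ with at most seven vertices, each of whose lists contains a terminal near $x$.
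\end{enumerate}
\end{claim}
\begin{proof}
Cut the cyclic order of the gates to obtain a left-to-right order. We recursively define intervals of gates, called \emph{gaps}, starting from the interval of all gates.

\emph{Rows and links.} The \emph{row} of a gap $I$ consists of the gates $g\in I$ that have a chord to some gate $g^*\notin I$. Fix one such chord for $g$ and call it the \emph{link} of $g$. Its \emph{inner tail} reaches $g$ and its \emph{outer tail} reaches $g^*$. If $I$ has no such gate, its row consists of its leftmost gate alone, and the link of that gate is one tail reaching it, taken twice. The \emph{children} of $I$ are the maximal intervals of $I$ that remain when the row is deleted. Every gate lies in exactly one row, and so has exactly one link.

\emph{Blocks and lists.} Cut each row greedily, from left to right, into maximal \emph{blocks} of consecutive row gates such that one chord meets the inner tails of all gates in the block. A single gate always qualifies. Let $J(g)$ be the block containing $g$.

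The list of a gap $I$ consists of the owners of the links of the gates immediately to the left and right of $I$, when these exist. The list of a block in the row of $I$ consists of the list of $I$ and the owner of one chord that meets all inner tails of the block.

\emph{The graph.} The vertices of $\Gamma$ are the gaps and the blocks. Join each gap to the blocks of its row. Join consecutive blocks of a row. Join each child of $I$ to the one or two blocks that contain the row gates of $I$ next to that child.

To draw $\Gamma$, put the gates on a horizontal line. Place the vertex $I$ on top, place its blocks side by side below it, and join each block downward to its gates. Each child lies in a pocket between two consecutive row gates, or beyond the first or last one. The blocks to which it is joined lie on the boundary of that pocket. Draw the child recursively in its pocket, again with its own vertex on top. This proves items~1 and~2.

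\emph{The walk.} Let $C$ be a chord between $a\le b$, owned by $x$. Call a vertex of $\Gamma$ \emph{good} if its list contains a terminal near $x$. By Claim~\ref{clm:near}, $J(g)$ is good whenever $C$ meets the inner tail of $g$. In particular, $J(a)$ and $J(b)$ are good, which settles the case $a=b$.

Suppose that $a<b$. Let $I$ be the deepest gap containing both gates, and let $g_1<\dots<g_s$ be its row gates in $[a,b]$. By the choice of $I$, we have $s\ge1$. The chord $C$ meets the link of every $g_i$. Indeed, if $g_i\in\{a,b\}$, then $C$ meets its inner tail. Otherwise $g_i$ is not leftmost in $I$, so its link leaves $I$ and interlaces with $C$.

If $a\ne g_1$, then $a$ lies in the child $I_a$ immediately to the left of $g_1$. As $C$ leaves $I_a$, the gate $a$ is in the row of $I_a$. Thus $J(a),I_a,J(g_1)$ is a walk. The vertex $I_a$ is good because $C$ meets the link of $g_1$. The same argument applies at $b$. It remains to join $J(g_1)$ to $J(g_s)$ by a walk of at most three good vertices.

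\emph{Case 1: $C$ meets the inner tails of all of $g_1,\dots,g_s$.} Then all blocks $J(g_i)$ are good. If there were three or more of them, the second could have been extended by one gate, using $C$. So $J(g_1)$ and $J(g_s)$ are equal or adjacent.

\emph{Case 2: $C$ meets the outer tail $T$ of some $g=g_i$ with $a<g<b$.} Since $g^*\notin I$, the gap $I$ has a parent $P$. We have $g^*\in P$, for otherwise $g$ would be in the row of $P$. Suppose that $g^*$ is to the left of $I$; the other side is handled in the same way. Let $f$ be the gate immediately to the left of $I$. Then $g^*\le f<a$, and $f$ is in the row of $P$.

If $f=g^*$, then the link of $f$ meets $T$. Otherwise $f$ is not leftmost in $P$, so its link leaves $P$ and interlaces with the pair $g^*,a$. The connected subgraph $C\cup T$ reaches both $g^*$ and $a$, so the link of $f$ meets $C$ or $T$. In every case, Claim~\ref{clm:near} shows that the owner of this link is near $x$. Hence $I$ and all blocks of its row are good, and we use the walk $J(g_1),I,J(g_s)$.
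\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:refine}]
Add the graphs of Claim~\ref{clm:gadget} and their attaching edges to $G[\Omega]$, and contract the clusters of $\Omega$. The resulting graph $A$ is planar.

For each $x\in X$, fix a shortest path from $x$ to $o$. Its part before it first enters $\Omega$ is a tail of $x$, which we call the \emph{home tail}. Let $g_x$ be the gate through which this path first enters $\Omega$.

\emph{A short walk in $A$.} Let $x,y$ be a held pair, and let $\pi$ be a shortest path between them whose midpoint $m$ has $\varphi(m)\le\sigma$. The two halves of $\pi$ are rays of $x$ and $y$. Let $p$ be the vertex of $\pi$ just before its first vertex in $\Omega$, and let $p'$ be the vertex just after its last one. All vertices of $\Omega$ are within $14\sigma$ of $m$, so $\pi[p,p']$ has length at most $30\sigma$. Its shadow therefore has $O(1)$ clusters.

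For each maximal run of consecutive shadow clusters outside $\Omega$, take the subgraph induced by their union. Add $\pi[x,p]$ to the first of these subgraphs and $\pi[p',y]$ to the last.

Each subgraph is connected and avoids $\Omega$. Each of its vertices is within $\sigma$ of a vertex of $\pi$, and that vertex of $\pi$ is more than $10\sigma$ from $m$. Adjacent vertices of the subgraph give vertices of $\pi$ at most $3\sigma$ apart, and hence in the same half of $\pi$. So each subgraph is a tail of $x$ or of $y$. The first follows the half of $x$ and the last follows the half of $y$; in particular, they are different runs.

The first tail and the home tail of $x$ both contain $x$. They form a chord from $g_x$ to the gate through which the shadow first enters $\Omega$. Likewise, the last tail gives a chord to $g_y$. Every other tail, taken twice, is a chord between the gates through which the shadow leaves and re-enters $\Omega$.

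Replace each of these chords by its walk from Claim~\ref{clm:gadget}. We obtain a walk in $A$ from $J(g_x)$ to $J(g_y)$ with at most $t$ edges, for an absolute constant $t$. Each vertex of the walk is either a cluster lying within $\delta$ of $\pi$, or has a list containing a terminal near $x$ or $y$.

\emph{The construction.} Order $A$ by Theorem~\ref{thm:wcol} with radius $t$. For every $x\in X$ and every $w\in W_t(J(g_x))$, do the following.
\begin{itemize}
\item If $w$ is a cluster, put $x$ into a group $(o_w,X_w)$, where $o_w$ is a fixed vertex of $w$.
\item Otherwise, join $x$ to all terminals in the list of $w$.
\end{itemize}
This creates $O(|X|)$ edges and groups of size $O(|X|)$.

For a held pair $x,y$, the earliest vertex $w$ of its walk lies in $W_t(J(g_x))\cap W_t(J(g_y))$. If $w$ is a cluster, then $(o_w,X_w)$ $\delta$-catches the pair. Otherwise the pair is served, by~\eqref{eq:near}.
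\end{proof}

\subsection{Proof of Lemma~\ref{lem:scale}}\label{ssec:finish}

Put $\delta_i=2^{-i}\Delta/(100\gamma)$ and $\sigma_i=\gamma\delta_i$. Let $j\ge0$ be the first index with $\sigma_j\le\eps\Delta/8$, so that $2^j=O(1/\eps)$. Subdivide $G$ until all edges have length at most $\delta_j/4$.

\paragraph{Initialization.}
Take a $\delta_0$-clustering. The shadow of a shortest path between a relevant pair has at most $t=O(1)$ edges. Order the cluster graph by Theorem~\ref{thm:wcol} with radius $t$. For each cluster $w$, form a group centered at a vertex of $w$. Its members are the terminals whose cluster $v$ satisfies $w\in W_t(v)$. These groups have size $O(n)$. Each relevant pair is $\delta_0$-caught by the group of the earliest cluster of its shadow.

\paragraph{Rounds.}
At the start of round $i$, where $0\le i\le j$, we have groups of size $O(2^in)$ that $\delta_i$-catch every relevant pair not yet served. Lemma~\ref{lem:reset} adds $O(2^in)$ edges and produces $\sigma_i$-shells that hold all relevant pairs still unserved. Their size is $O(n\Delta/\delta_i)=O(2^in)$, with a constant that does not depend on the previous rounds.

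Discard the shells that hold no relevant pair. By~\eqref{eq:held}, the others have radius at least $\Delta/2-\sigma_i>14\sigma_i$. If $i<j$, apply Lemma~\ref{lem:refine} to each of them. Since $\sigma_i/(2\gamma)=\delta_{i+1}$, this yields the groups for round $i+1$, at a cost of $O(2^in)$ edges.

If $i=j$, join one member of each shell to all its other members. By~\eqref{eq:held}, a held pair $x,y$ gets a route of length at most $4r\le2d(x,y)+8\sigma_j\le2d(x,y)+\eps\Delta$.

The total number of edges is $\sum_{i\le j}O(2^in)=O(n/\eps)$. \qed

\section{Lower Bounds}\label{sec:lower}

We prove the following form of item~3 of Theorem~\ref{thm:main}. The instance has many levels, and each level forces linearly many edges. Single points are inserted at regular intervals to prevent a spanner from routing a whole subtree through one representative.

\begin{theorem}\label{thm:lower}
Let $n\ge2$ and $\eps\in(0,\frac12]$, and put $\mu=\min\{\log n,\sqrt{\eps^{-1}\log n},\eps^{-1}\log\eps^{-1}\}$. There is an $n$-point ultrametric on which every $(2+\eps)$-spanner has $\Omega(n\mu)$ edges.
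\end{theorem}
\begin{proof}
Let $\ell=\lfloor c\mu\rfloor$ for a sufficiently small absolute constant $c>0$. If $\ell=0$, the bound follows from connectivity, so assume that $\ell\ge1$. Put
\[
D_j=(1+\eps)^j,\qquad w=\lfloor1/(\eps D_\ell)\rfloor,\qquad b=\max\{2,\lceil\ell/w\rceil\}.
\]
We have $D_\ell\le e^{\eps\ell}\le1/\eps$, so $w\ge1$ and $b\le2+2\eps\ell e^{\eps\ell}$. Call a level $j\in\{1,\dots,\ell\}$ \emph{initial} if $w$ divides $j-1$. There are at most $b$ initial levels.

\paragraph{Construction.}
Let $U_0$ be a single point. The space $U_j$ has $b$ \emph{main parts}, each a copy of $U_{j-1}$. If $j$ is initial, it has $|U_{j-1}|$ further parts, each a single point that we call \emph{new at level $j$}. Points in different parts are at distance $D_j$. For small enough $c$,
\[
|U_\ell|\le(b+1)^\ell\le\exp\big(O(\ell+\eps\ell^2)\big)\le n.
\]
Take $\lfloor n/|U_\ell|\rfloor$ copies of $U_\ell$ and enough single points to reach $n$ points, and put these pieces at mutual distance $D_{\ell+1}$. The result is an ultrametric in which all distances exceed $1$. Let $H$ be a $(2+\eps)$-spanner for it.

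\paragraph{Edges at One Level.}
Fix a copy of $U_j$ and one of its main parts $C$. We claim that at least $|C|/3$ edges of $H$ of length $D_j$ leave $C$. This is clear if every point of $C$ is incident to such an edge. So suppose that some $x\in C$ is incident to none.

Let $i\le j$ be the last initial level up to $j$. Let $Y$ be the set of points of this copy that lie outside $C$ and are new at level $i$. If $i=j$, then $|Y|=|C|$. Otherwise $|Y|=(b-1)|C|/(b+1)\ge|C|/3$.

For $y\in Y$, take an $x$--$y$ path in $H$ of length at most $(2+\eps)D_j$. It stays in the copy of $U_j$, because $2D_{j+1}>(2+\eps)D_j$. The first edge of the path that leaves $C$ therefore has length $D_j$. By the choice of $x$, it is not the first edge of the path.

Suppose that it is not the last edge either. Every edge at $y$ has length at least $D_i$, so the path is longer than $1+D_j+D_i$. But $D_{j+1}-D_i\le w\eps D_\ell\le1$, and hence
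\[
1+D_j+D_i\ge D_j+D_{j+1}=(2+\eps)D_j,
\]
a contradiction. So every $y\in Y$ has an edge to $C$, which proves the claim.

\paragraph{Summing over the Levels.}
The copies of $U_\ell$ contain at least $n/2$ points. For each $j$, the main parts of the copies of $U_j$ contain at least a fraction $(b/(b+1))^b\ge1/e$ of these points. An edge leaves at most two such parts. Hence $H$ has at least $n/(12e)$ edges of length $D_j$ for every $j\le\ell$, and $\Omega(n\ell)$ edges in total.
\end{proof}

\section{Spanners in Planar Domains}

We transfer the results with the following equivalence.

\begin{lemma}[Bhore et al.~\cite{BKK25}]\label{lem:equiv}
A finite metric space embeds isometrically into some edge-weighted planar graph if and only if it does so into some polygonal domain, and if and only if it does so into some polyhedral terrain.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
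Whether a graph is a spanner depends only on the distances between the terminals. By Lemma~\ref{lem:equiv}, items~1 and~2 follow from Theorems~\ref{thm:two} and~\ref{thm:eps}. A finite ultrametric is the metric on the leaves of a weighted tree, and hence is planar. So item~3 follows from Theorem~\ref{thm:lower} and Lemma~\ref{lem:equiv}.
\end{proof}

\begin{thebibliography}{AAHA15}

\bibitem[AAHA15]{AAHA15}
M.~A. Abam, M.~Adeli, H.~Homapour, and P.~Z. Asadollahpoor.
Geometric spanners for points inside a polygonal domain.
In \emph{Proc.\ SoCG}, pages 186--197, 2015.

\bibitem[AdBS19]{ABS19}
M.~A. Abam, M.~de Berg, and M.~J. Rezaei Seraji.
Geodesic spanners for points on a polyhedral terrain.
\emph{SIAM J. Comput.}, 48(6):1796--1810, 2019.

\bibitem[BFKT22]{BFKT22}
S.~Bhore, A.~Filtser, H.~Khodabandeh, and C.~D. T\'oth.
Online spanners in metric spaces.
In \emph{Proc.\ ESA}, 2022. arXiv:2202.09991.

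\bibitem[BKK+25]{BKK25}
S.~Bhore, B.~Keszegh, A.~Kupavskii, H.~Le, A.~Louvet, D.~P\'alv\"olgyi, and C.~D. T\'oth.
Spanners in planar domains via Steiner spanners and non-Steiner tree covers.
In \emph{Proc.\ SODA}, pages 4292--4326, 2025. arXiv:2404.05045.

\bibitem[BP25]{BP25}
R.~Bourneuf and M.~Pilipczuk.
Bounding $\eps$-scatter dimension via metric sparsity.
In \emph{Proc.\ SODA}, 2025.

\bibitem[CCL+24]{CCL24}
H.-C. Chang, J.~Conroy, H.~Le, L.~Milenkovi\'c, S.~Solomon, and C.~Than.
Shortcut partitions in minor-free graphs: Steiner point removal, distance oracles, tree covers, and more.
In \emph{Proc.\ SODA}, pages 5300--5331, 2024. arXiv:2308.00555.

\bibitem[CH23]{CH23}
T.~M. Chan and Z.~Huang.
Constant-hop spanners for more geometric intersection graphs, with even smaller size.
In \emph{Proc.\ SoCG}, 2023. arXiv:2303.16303.

\bibitem[CS89]{CS89}
K.~L. Clarkson and P.~W. Shor.
Applications of random sampling in computational geometry, II.
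\emph{Discrete Comput. Geom.}, 4:387--421, 1989.

\bibitem[HOQ+17]{HOQ17}
J.~van den Heuvel, P.~Ossona de Mendez, D.~Quiroz, R.~Rabinovich, and S.~Siebertz.
On the generalised colouring numbers of graphs that exclude a fixed minor.
\emph{European J. Combin.}, 66:129--144, 2017.

\bibitem[Pin14]{Pin14}
R.~Pinchasi.
A finite family of pseudodiscs must include a ``small'' pseudodisc.
\emph{SIAM J. Discrete Math.}, 28(4):1930--1934, 2014.

\end{thebibliography}
\end{document}
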